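\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}

\title{Graphs with girth $2\ell\geq6$ and without longer even holes are $2$-degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\HH_\ell$ be the family of graphs of girth $2\ell$ all of whose even holes have length $2\ell$. A conjecture of Wu, Xu, and Xu says that these graphs are 3-colorable for every $\ell\geq2$. It was proved by Chen for $\ell\geq5$ and by Wang and Wu for $\ell=4$. We prove that the graphs in $\HH_\ell$ are 2-degenerate for every $\ell\geq3$. This settles the case $\ell=3$ and strengthens both earlier theorems. For the remaining case $\ell=2$, we prove that four colors always suffice, and that three suffice unless the graph has an induced subgraph consisting of two 5-holes with a common edge.
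\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em hole} is an induced cycle with at least four vertices, and it is {\em even} or {\em odd} according to its length. The {\em girth} of a graph is the length of its shortest cycle. A graph is {\em $2$-degenerate} if each of its non-null subgraphs has a vertex of degree at most two. It is {\em $3$-choosable} if it can be properly colored from any assignment of lists of three colors to its vertices.

By a theorem of Chudnovsky and Seymour \cite{CS1}, some vertex of an even-hole-free graph has a neighbourhood covered by two cliques. In particular, graphs with neither triangles nor even holes are 2-degenerate. One may ask what happens when the shortest holes of the forbidden parity are allowed. For odd holes the answer is known: graphs of girth $2\ell+1$ with no longer odd hole are 3-colorable. This is due to Chudnovsky and Seymour \cite{CS2} for $\ell=2$, to Wu, Xu, and Xu \cite{WXX} for $\ell=3$, to Wang and Wu \cite{WW9} for $\ell=4$, and to Chen \cite{Codd} for $\ell\geq5$.

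For $\ell\geq2$, write $\HH_\ell$ for the family of graphs of girth $2\ell$ in which every even hole has length $2\ell$. Wu, Xu, and Xu proposed the following (see \cite{C}).

\begin{conjecture}\label{conj}
For each $\ell\geq2$, all graphs in $\HH_\ell$ are $3$-colorable.
\end{conjecture}

Chen \cite{C} proved Conjecture \ref{conj} for $\ell\geq5$, and Wang and Wu \cite{WW8} recently proved it for $\ell=4$. Both papers show that such a graph has a degree-2 vertex or a $K_1$- or $K_2$-cut. For $\ell=2$, Lagoutte \cite{L} bounded the chromatic number by a large constant. Our first result settles the case $\ell=3$ and extends the known cases to list coloring.

\begin{theorem}\label{main}
For each integer $\ell\geq3$, all graphs in $\HH_\ell$ are $2$-degenerate. In particular, they are $3$-choosable and $3$-colorable.
\end{theorem}

Let $\HH^*_\ell$ be the family of graphs with no cycle shorter than $2\ell$ and no even hole longer than $2\ell$. It contains $\HH_\ell$ and is closed under taking induced subgraphs. We show that the cuts can be dropped from the structural theorems of \cite{C,WW8}.

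\begin{theorem}\label{main+}
For each integer $\ell\geq3$, every non-null graph in $\HH^*_\ell$ has a vertex of degree at most two.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{main+}.]
Theorem \ref{main+} applies to all non-null induced subgraphs of a graph in $\HH_\ell$, so the graph is 2-degenerate. It can therefore be colored greedily from lists of size three.
\end{proof}

Theorem \ref{main+} fails for $\ell=2$, as $K_{3,3}$ shows. We do not settle Conjecture \ref{conj} in this case, but we come within one color of it. A {\em double pentagon} is an 8-cycle together with one edge joining two opposite vertices.

\begin{theorem}\label{four}
Every graph in $\HH^*_2$ is $4$-colorable. It is $3$-colorable if it has no induced double pentagon, and in particular if it has no $5$-hole.
\end{theorem}

As in \cite{C}, we prove Theorem \ref{main+} by studying jumps over an even hole. We choose the hole inside a smallest component left by deleting the closed neighbourhood of a short path, which makes the analysis of $K_4$-subdivisions and local jumps unnecessary. Theorem \ref{four} is proved independently in Section 5. There we decompose along double star cutsets, a standard tool for classes defined by holes (see \cite{CCV}), and glue edge weightings rather than colorings.

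\section{Preliminaries}

For a path or cycle $P$, let $|P|$ be its length. The set of internal vertices of a path $P$ is $P^*$. For a subgraph or vertex set $X$ of $G$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]$ consist of $N(X)$ and the vertices of $X$. Two disjoint sets are {\em anti-complete} if no edge joins them. We identify a component with its vertex set. A {\em $K_i$-cut} is a clique of size $i$ whose deletion disconnects the graph. A graph in $\HH^*_3$ has no 8-cycle, since its girth forbids a chord in such a cycle.

The only structural result we quote is the ear theorem of Conforti, Cornu\'ejols, Kapoor, and Vu\v{s}kovi\'c \cite{CCKV}. It builds each of the graphs below from a hole by ``good ear additions''. We need only the description of the last ear.

\begin{theorem}[\cite{CCKV}]\label{ear}
Let $H$ be a connected graph with at least three vertices and with no triangle, no even hole, and no $K_1$- or $K_2$-cut. Then either $H$ is a hole, or $H$ has an induced path $P$ and a vertex $y\notin V(P)$ such that $y$ is adjacent to both ends of $P$ and to some vertex of $P^*$, and $N(P^*)\subseteq V(P)\cup\{y\}$.
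\end{theorem}

\begin{lemma}\label{thread}
Let $H$ be a connected even-hole-free graph with girth at least six and minimum degree at least two. Then $H$ has a $4$-vertex path all of whose vertices have degree two.
\end{lemma}
\begin{proof}
If $H$ has no $K_1$- or $K_2$-cut, set $H':=H$ and $X:=\emptyset$. Otherwise choose such a cut $X$ and a component $D$ of $H\del X$ with $|D|$ minimum. We may assume $X=N(D)$, and we set $H':=H[D\cup X]$. Then $H'$ has no $K_1$- or $K_2$-cut, for deleting one would leave a component disjoint from the clique $X$ and properly contained in $D$.

So Theorem \ref{ear} applies to $H'$. All holes of $H'$ have length at least seven. If $H'$ is a hole, then $H'\del X$ contains the required path. Otherwise the neighbours of $y$ divide $P$ into at least two subpaths, each with at least four internal vertices, all of degree two in $H'$. The interiors of these subpaths are pairwise anti-complete, so one of them avoids $X$.
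\end{proof}

For $\ell\geq3$, set $k_\ell:=2$ if $\ell=3$, and $k_\ell:=3$ otherwise.

\begin{lemma}\label{far hole}
Let $\ell\geq3$, let $G\in\HH^*_\ell$ have minimum degree at least three, and let $O$ be a $k_\ell$-vertex path of $G$. Then $G\del N[O]$ is non-null, and each of its components contains an even hole.
\end{lemma}
\begin{proof}
By the girth condition, $N(O)$ is stable, each of its vertices has exactly one neighbour in $O$, and each vertex outside $N[O]$ has at most one neighbour in $N(O)$. So $G\del N[O]$ is non-null and has minimum degree at least two. Assume that a component has no even hole. By Lemma \ref{thread}, it contains a path $d_1d_2d_3d_4$ such that each $d_i$ has a neighbour $y_i\in N(O)$. When $\ell\geq4$, the path $y_1d_1d_2y_2$ extends through $O$ to a cycle of length at most seven, a contradiction. When $\ell=3$, the vertices $y_i,y_{i+1}$ are adjacent to different ends of the edge $O$, as there is no 5-cycle. Then $y_1d_1d_2d_3d_4y_4$ extends through $O$ to an 8-cycle, a contradiction.
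\end{proof}

\section{Jumps over an even hole}

In this section $\ell\geq3$, and $C=c_0c_1\ldots c_{2\ell-1}c_0$ is an even hole of a graph $G\in\HH^*_\ell$. Indices are modulo $2\ell$, and an {\em arc} is a path on $C$. Set $A_i:=N(c_i)-V(C)$. These sets are stable, and they are pairwise disjoint as $\ell+2<2\ell$. A {\em bridge} is a component $B$ of $G\del N[C]$, and we set
\[I(B):=\{i: A_i\cap N(B)\neq\emptyset\}.\]

For $i\neq j$, an {\em $(i,j)$-link} is a path $c_iy\ldots y'c_j$ with $y\in A_i$ and $y'\in A_j$, whose subpath from $y$ to $y'$ is induced and has no internal vertex in $N[C]$. The vertices $y,y'$ are its {\em feet}. A link that meets a bridge $B$ goes {\em through} $B$. Any two nonadjacent vertices of $N(B)$ in different sets $A_i$ are the feet of a link through $B$.

The two cycles formed by a link and an arc have the same parity. Following \cite{C}, the link is of {\em type-e} if they are even, and of {\em type-o} otherwise. Parts (2) and (3) below are essentially Lemmas 2.6 and 4.1 of \cite{C}.

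\begin{lemma}\label{length}
\begin{itemize}
\item[(1)] Let $Q$ be an arc and $P$ a path with the same ends and with $P^*\cap V(C)=\emptyset$. If $P\cup Q$ is an even hole, then either $|Q|=1$, or $P$ is a link and $|P|=|Q|=\ell$.
\item[(2)] A link of type-o has length at least $\ell+1$. A link of type-e either has adjacent ends and length $2\ell-1$, or has opposite ends and length $\ell$.
\item[(3)] All links of length $\ell$ have the same ends.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), assume $|Q|\geq2$. Then $P$ and the other arc form a cycle of length $4\ell-2|Q|\leq4\ell-4$. By the girth condition it has no chord, so it has length $2\ell$, and (1) follows. For (2), consider the hole formed by the link and a shortest arc between its ends, and use (1) if this hole is even.

For (3), let $P,P'$ be links of length $\ell$ with different ends. Their ends divide $C$ into arcs of lengths $d,\ell-d,d,\ell-d$, where $1\leq d\leq\ell/2$. If $P^*$ and $P'^*$ are disjoint and anti-complete, then $P,P'$ and the arcs of length $d$ form a hole of length $2\ell+2d$, which is not possible. So some $u\in P^*$ and $u'\in P'^*$ are equal or adjacent. Each of the four arcs extends along $P$ and $P'$ to a closed walk through $u,u'$, and this walk contains a cycle. The four walks have total length at most $6\ell+4<8\ell$, a contradiction.
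\end{proof}

If there is an $(i,j)$-link of length $\ell$, we call $i,j$ the {\em hubs}; otherwise there are no hubs. An edge between $A_i$ and $A_j$ gives a link of length three, so it can occur only when $\ell=3$ and $i,j$ are the hubs. We use this without further reference.

Write $i\sim j$ if $i,j$ are consecutive or are the two hubs. Distinct indices $i,j$ with $i\not\sim j$ are {\em far}. An $(i,j)$-link with $i,j$ far is a {\em jump}. Every jump is of type-o and goes through a bridge. Conversely, if $i,j\in I(B)$ are far, then there is an $(i,j)$-jump through $B$ with any prescribed feet in $N(B)$.

\begin{lemma}\label{triple}
For each bridge $B$, no three indices in $I(B)$ are pairwise far.
\end{lemma}
\begin{proof}
Given three indices in $I(B)$, choose a vertex of $A_i\cap N(B)$ for each of them. Let $T$ be a minimal connected induced subgraph that contains the chosen vertices and has its other vertices in $B$. As in \cite[Lemma 2.1]{C}, $T$ is a tree: each vertex of a cycle of $T$ would either be chosen or separate its own chosen vertex from the rest of the cycle, so the cycle would be a triangle.

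Extend the path of $T$ between each two chosen vertices to $C$, and close it by the arc avoiding the third index. This gives three holes of total length $|C|+2(|E(T)|+3)$. One of them is even, and Lemma \ref{length} (1) shows that its two indices are not far.
\end{proof}

\begin{lemma}\label{touch}
\begin{itemize}
\item[(1)] If two jumps have disjoint anti-complete interiors, then their four ends are distinct, and for some $r$ one of them has ends $c_{r-1},c_{r+1}$ while the other has $c_r$ as an end.
\item[(2)] Let $P,P'$ be links of type-o through distinct bridges $B,B'$, with a common foot $y\in A_i$. Let their other feet be $y'\in A_j$ and $y''\in A_m$, respectively, where $j\neq m$. Then $y'\in N(B')$, or $y''\in N(B)$, or $y'y''\in E(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), a cycle consisting of both jumps and two disjoint arcs, possibly of length zero, is even and has length at least $2\ell+2$. So it is not induced. Unless the four ends are distinct and alternate on $C$, there is such a cycle that is induced. So the ends alternate and divide $C$ into four arcs. Each pair of opposite arcs gives such a cycle, so each pair contains an arc of length one. Thus two consecutive arcs have length one. This proves (1).

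If (2) fails, then $(P\cup P')\del c_i$ and the arc from $c_j$ to $c_m$ avoiding $c_i$ form a hole. It is even as both links are of type-o, and its length exceeds $2\ell$ by Lemma \ref{length} (2), a contradiction.
\end{proof}

\begin{lemma}\label{two jumps}
Let $P$ be an $(i,j)$-jump through a bridge $B$, and $P'$ a $(k,m)$-jump through a bridge $B'$.
\begin{itemize}
\item[(1)] If $i=k$ and $j\neq m$, then $j\sim m$. Moreover, unless $j,m$ are the hubs, $m\in I(B)$ or $j\in I(B')$.
\item[(2)] If $i,j,k,m$ are distinct, then one of the following holds.
\begin{itemize}
\item[(2.1)] For some $r$, one of $\{i,j\},\{k,m\}$ is $\{r-1,r+1\}$ and the other contains $r$.
\item[(2.2)] $I(B)$ or $I(B')$ contains three of $i,j,k,m$.
\item[(2.3)] A foot of $P$ is adjacent to a foot of $P'$.
\end{itemize}
\item[(3)] If $\ell=3$, $B\neq B'$, and $\{i,j\}=\{k,m\}=\{r-1,r+1\}$, then $N(B)\cap N(B')$ meets both $A_{r-1}$ and $A_{r+1}$.
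\end{itemize}
\end{lemma}
\begin{proof}
When $B\neq B'$, the interiors of $P,P'$ are disjoint and anti-complete unless a foot lies in $N(B)\cap N(B')$ or (2.3) holds. So (2) follows from Lemma \ref{touch} (1).

For (1), we may assume that $j,m$ are not the two hubs. If $m\notin I(B)$ and $j\notin I(B')$, then $B\neq B'$, and Lemma \ref{touch} (1) gives a vertex $y\in A_i\cap N(B)\cap N(B')$. Choosing both jumps with foot $y$ contradicts Lemma \ref{touch} (2). So $I(B)$ or $I(B')$ contains $i,j,m$, and $j\sim m$ by Lemma \ref{triple}.

For (3), by Lemma \ref{touch} (1) and symmetry there is $y\in A_{r-1}\cap N(B)\cap N(B')$. Choose both jumps with foot $y$. Each has odd length at least five. If $N(B)\cap N(B')$ misses $A_{r+1}$, then $(P\cup P')\del c_{r-1}$ is an even hole of length at least eight, a contradiction.
\end{proof}

\begin{lemma}\label{hexagon}
Let $\ell=3$.
\begin{itemize}
\item[(1)] No vertex of $A_i$ is a foot of both an $(i,i+1)$-link and an $(i,i-1)$-link of type-e.
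\item[(2)] Assume that the hubs, if any, are $0,3$. Let $B,B'$ be bridges such that $I(B)=\{0,1,2\}$, and $I(B')$ contains $4$ or $5$ but not $2$. Then $A_1\cap N(B)\cap N(B')=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that $c_iyu_1u_2u_3c_{i+1}$ and $c_iyv_1v_2v_3c_{i-1}$ violate (1). There is no $(i-1,i+1)$-link of length four by Lemma \ref{length} (2), so $u_2\neq v_2$ and $u_2v_3,v_2u_3\notin E(G)$. If $u_1=v_1$, then $c_ic_{i+1}u_3u_2u_1v_2v_3c_{i-1}c_i$ is an 8-cycle. Otherwise $u_3u_2u_1yv_1v_2v_3$ is an induced path by the girth condition, and with $C\del c_i$ it induces a hole of length twelve. This proves (1).

For (2), assume $y\in A_1\cap N(B)\cap N(B')$, and let $j\in I(B')\cap\{4,5\}$. Take a $(1,j)$-jump through $B'$ with foot $y$. By Lemma \ref{touch} (2), a $(1,2)$-link through $B$ with foot $y$ is of type-e. So by (1), a $(1,0)$-link $P$ through $B$ with foot $y$ is of type-o. Its other foot $y_0$ lies in $N(B')$, by Lemma \ref{touch} (2) again.

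Now take a $(0,2)$-jump through $B$ with foot $y_0$. By Lemma \ref{touch} (2), a $(0,j)$-link through $B'$ with foot $y_0$ is of type-e, so $j=5$. By (1), a link $P'$ through $B'$ with feet $y_0,y$ is of type-o. Thus $P$ and $P'$ both have even length at least six, and $P^*\cup P'^*$ induces an even hole of length at least eight, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main+}}

We keep the notation of Section 3. Say that $C$ is {\em nonseparating} if
\begin{itemize}
\item[(N1)] every index belongs to $I(B)$ for some bridge $B$, and
\item[(N2)] $G\del N[R]$ is connected for every $k_\ell$-vertex arc $R$.
\end{itemize}
In that case no $I(B)$ is contained in a set of $k_\ell$ consecutive indices. Otherwise, for the corresponding arc $R$, the bridge $B$ would be a component of $G\del N[R]$, while $C$ has a vertex outside $N[R]$.

\begin{lemma}\label{large}
When $\ell\geq4$, the hole $C$ is not nonseparating.
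\end{lemma}
\begin{proof}
Assume that it is. Label $C$ so that the hubs, if any, are $0,\ell$. By (N1) and the remark above, $c_i$ is an end of a jump for every non-hub $i$. Fix a $(1,j)$-jump, and let $M$ consist of $1$, $j$, and all $i$ with $i\sim1$ or $i\sim j$.

Let $k\notin M$ be a non-hub, and consider a $(k,m)$-jump. We claim that $m\sim1$ and $m\sim j$. By Lemma \ref{two jumps} (1), there is no $(k,1)$-jump and no $(k,j)$-jump. So $1,j,k,m$ are distinct, and Lemma \ref{two jumps} (2) applies. Outcome (2.3) is impossible as $\ell\geq4$, and (2.1) gives the claim as $k\notin M$. In (2.2), the three indices must be $1,j,m$. If $m$ were far from $1$ or from $j$, then Lemma \ref{two jumps} (1), applied at $m$, would give $k\in M$. This proves the claim.

The relation $\sim$ has no 4-cycle, so at most one index $m$ satisfies $m\sim1$ and $m\sim j$. If there is none, then $M$ contains all non-hubs. If there is one, then any two non-hubs outside $M$ are consecutive, by Lemma \ref{two jumps} (1).

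Assume first that there are no hubs. Since $|M|\leq6$, the index $m$ exists. Then $|M|=5$ and at least three indices lie outside $M$, a contradiction. So the hubs are $0,\ell$. Now $M$ contains at most five of the $2\ell-2\geq6$ non-hubs, so $m$ exists and $j\in\{3,-1,\ell\}$. When $j=3$, the non-hubs $-1,-3$ lie outside $M$; and when $j=-1$, so do $3,-3$. Neither pair is consecutive. When $j=\ell$, we have $m=0$ and $-1\notin M$, although there can be no $(-1,0)$-jump.
\end{proof}

\begin{lemma}\label{small}
Let $\ell=3$ and let $C$ be nonseparating. Then there are hubs, and no $I(B)$ contains both a hub and a non-hub.
\end{lemma}
\begin{proof}
Label $C$ so that the hubs, if any, are $0,3$. Say that a bridge $B$ {\em has} the indices in $I(B)$. By (N2), every bridge has two distinct nonconsecutive indices.

\begin{claim}\label{escape}
Let $i\in\{0,5\}$, and let $\BB$ be a non-empty set of bridges whose indices lie in $\{i-1,i,i+1,i+2\}$. Then some vertex of $A_{i-1}\cup A_{i+2}$ has a neighbour in a member of $\BB$ and a neighbour in a bridge outside $\BB$.
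\end{claim}
\begin{proof}[Subproof.]
Neither $i-1$ nor $i+2$ is a hub, so no vertex of $A_{i-1}\cup A_{i+2}$ has a neighbour in $N(C)$. If the claim fails, the members of $\BB$ and their neighbours in $A_{i-1}\cup A_{i+2}$ form a union of components of $G\del N[c_ic_{i+1}]$ that misses $c_{i+3}$, contrary to (N2).
\end{proof}

Let $\Sigma$ be the set of all $r$ such that some bridge has both $r-1$ and $r+1$. By Lemma \ref{two jumps} (1), $\Sigma$ contains at most one index of each parity. When there are no hubs, we can rotate the labels to reach Case 1 or Case 2 below. When there are hubs, the symmetries $i\mapsto-i$ and $i\mapsto i+3$ lead to one of Cases 1--4. We show that only Case 4 occurs.

\medskip
Case 1. $\Sigma\subseteq\{1,2\}$.

A bridge with index $4$ has neither $0$ nor $2$, and does not have both $3$ and $5$. So it has $1$. Likewise a bridge with index $5$ has $2$. By (N1) there are a $(1,4)$-jump and a $(2,5)$-jump. By Lemma \ref{two jumps} (2), some bridge has three of $1,2,4,5$. So $0$ or $3$ is in $\Sigma$, a contradiction.

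\medskip
Case 2. $\Sigma=\{1,4\}$.

The index set of a bridge with index $1$ or $4$ is $\{1,4\}$, $\{0,1,2\}$, or $\{3,4,5\}$. Let $\BB$ be the set of bridges of the first kind. By Lemma \ref{hexagon} (2) and the symmetry $i\mapsto i+3$, no member of $\BB$ shares a neighbour with a bridge outside $\BB$. So $\BB=\emptyset$ by \ref{escape}. By (N1), there are bridges $B,B''$ with $I(B)=\{0,1,2\}$ and $I(B'')=\{3,4,5\}$.

Apply \ref{escape} to the set of all bridges whose indices lie in $\{0,1,2\}$. It gives a bridge $B'$ that has $2$ and one of $3,5$, and hence has neither $1$ nor $4$. Moreover $0\in I(B')$. This follows from Lemma \ref{two jumps} (1) applied to $B,B'$ when $5\in I(B')$, and from $I(B')\neq\{2,3\}$ otherwise. By Lemma \ref{two jumps} (3), there is $y_0\in A_0\cap N(B)\cap N(B')$.

Choose $y_3\in A_3\cap N(B'')$. Lemma \ref{two jumps} (2), applied to a $(0,2)$-jump through $B$ with foot $y_0$ and a $(3,5)$-jump through $B''$ with foot $y_3$, gives $y_0y_3\in E(G)$. It follows that every link through a bridge with foot $y_0$ or $y_3$ is of type-o. Indeed, otherwise by symmetry there is a link $c_0y_0u_1u_2u_3c_1$, and $y_0u_1u_2u_3c_1c_2c_3y_3y_0$ is an 8-cycle.

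Take a $(0,1)$-link through $B$ with foot $y_0$. By Lemma \ref{touch} (2), no $(0,5)$-link or $(0,3)$-link through $B'$ has foot $y_0$. So $I(B')=\{0,2,3\}$, and each vertex of $A_3\cap N(B')$ is adjacent to $y_0$. As there is no 4-cycle, $y_3\in N(B')$. Now a $(3,2)$-link through $B'$ and a $(3,4)$-link through $B''$, both with foot $y_3$, contradict Lemma \ref{touch} (2).

\medskip
Case 3. $\Sigma=\{0,1\}$.

A bridge with index $4$ has index set $\{1,4\}$ or $\{1,4,5\}$. There are a $(1,4)$-jump and a $(1,5)$-jump, so by Lemma \ref{two jumps} (1) some bridge $B$ has $I(B)=\{1,4,5\}$.

Let $\BB$ be the set of all bridges whose indices lie in $\{4,5,0,1\}$. By \ref{escape}, some $B_1\in\BB$ and $B_2\notin\BB$ share a neighbour in $A_1\cup A_4$. Since $4\notin I(B_2)$, this neighbour is in $A_1$, and $\{1,2\}\subseteq I(B_2)\subseteq\{5,0,1,2\}$. Since $B_1$ has $4$ or $5$, Lemma \ref{hexagon} (2) gives $I(B_2)\neq\{0,1,2\}$. So $5\in I(B_2)$.

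Thus there are a $(2,5)$-jump and a $(2,0)$-jump. By Lemma \ref{two jumps} (1), some bridge $B'$ has $0,2,5$. The same lemma, applied to a $(5,1)$-jump through $B$ and a $(5,2)$-jump through $B'$, gives $I(B')=\{5,0,1,2\}$. By Lemma \ref{two jumps} (3), there is $y\in A_1\cap N(B)\cap N(B')$. Take a $(1,4)$-jump through $B$ with foot $y$. By Lemma \ref{touch} (2), the $(1,0)$-links and $(1,2)$-links through $B'$ with foot $y$ are all of type-e, contrary to Lemma \ref{hexagon} (1).

\medskip
Case 4. The hubs are $0,3$, and $\Sigma\subseteq\{0,3\}$.

A bridge with both a hub and a non-hub has index set $\{5,0,1\}$ or $\{2,3,4\}$. So if the lemma fails, we may assume that $I(B)=\{5,0,1\}$ for some bridge $B$. Let $\BB$ be the set of bridges that have both $1$ and $5$. A bridge with index $1$ has $4$ or $5$. Comparing it with $B$ by Lemma \ref{two jumps} (1), we see that it is in $\BB$.

We claim that some member of $\BB$ has $2$. Otherwise \ref{escape} gives $B_1\in\BB$ and $B_2\notin\BB$ with a common neighbour in $A_1\cup A_4$. Since $1\notin I(B_2)$, both bridges have $4$, and so $B_2$ has $2$. A $(4,1)$-jump through $B_1$ and a $(4,2)$-jump through $B_2$ then contradict Lemma \ref{two jumps} (1). So some $B'\in\BB$ has $2$, and by symmetry some $B''\in\BB$ has $4$. Neither has $0$.

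By Lemma \ref{two jumps} (3), there are $y_5\in A_5\cap N(B)\cap N(B')$ and $y_1\in A_1\cap N(B)\cap N(B'')$. Choose $y_0\in A_0\cap N(B)$. There is a $(5,2)$-jump through $B'$ with foot $y_5$, so by Lemma \ref{touch} (2) a link through $B$ with feet $y_5,y_0$ is of type-e. Similarly, a link through $B$ with feet $y_1,y_0$ is of type-e. This contradicts Lemma \ref{hexagon} (1) at $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main+}.]
Assume that $G\in\HH^*_\ell$ has minimum degree at least three. Choose a $k_\ell$-vertex path $O$ and a component $Z$ of $G\del N[O]$ with $|Z|$ minimum. By Lemma \ref{far hole}, this is possible and $Z$ contains an even hole $C$. Set $G':=G[N[Z]\cup V(O)]$. The vertices of $Z$ have all their neighbours in $G'$, and the other vertices of $G'$ lie in $N[O]$.

We claim that $C$ is nonseparating in $G'$. Each $c_i$ has a neighbour $y\notin V(C)$. If $y\notin Z$, then $y$ has a neighbour in $O$, and $O$ is disjoint from $N[C]$. If $y\in Z$, then $y$ has one neighbour on $C$ and at most one in $N(C)$, so again it has a neighbour outside $N[C]$. This proves (N1). For a $k_\ell$-vertex arc $R$, one component of $G'\del N[R]$ contains $O$. Any other component would be a proper subset of $Z$ and a component of $G\del N[R]$, contrary to the choice of $Z$. This proves (N2).

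By Lemmas \ref{large} and \ref{small}, we have $\ell=3$, and we may assume that $G'$ has a link $c_0pqc_3$ and that no bridge in $G'$ has both a hub and a non-hub. So the component $U$ of $G'\del\{c_0,c_3\}$ containing $p,q$ differs from the component $U'$ containing $c_1$. One of them, say $W$, does not contain $O$. Then $W$ is a proper subset of $Z$ and a component of $G\del\{c_0,c_3\}$.

Some vertex $v\in W$ lies outside $N[pq]$. When $W=U'$, take $v=c_1$. When $W=U$, take a neighbour $u\notin\{c_0,q\}$ of $p$ and a neighbour $v\neq p$ of $u$; the girth condition gives $v\notin N[pq]$. Since $c_0,c_3\in N[pq]$, the component of $G\del N[pq]$ containing $v$ lies in $W$. This contradicts the choice of $Z$.
\end{proof}

\section{Proof of Theorem \ref{four}}

In this section $G\in\HH^*_2$. So $G$ has no triangle, and all its holes of length at least five are odd. If a vertex outside a hole $C$ has at least two neighbours on $C$, they divide $C$ into paths called {\em sectors}. The length of each sector is two or odd. If there are exactly two sectors, then one has length two. If there are at least three, the hole and the vertex form a {\em wheel} with {\em rim} $C$.

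A {\em weighting} of $G$ assigns an odd integer $w(uv)$ to each ordered pair of adjacent vertices, with $w(vu)=-w(uv)$. For a cycle $C$ with a direction, $w(C)$ is the sum of $w$ along $C$. It has the parity of $|C|$. The next lemma is a form of Minty's theorem \cite{M}.

\begin{lemma}\label{minty}
Let $(k,q)$ be $(2,4)$ or $(3,3)$. If $G$ has a weighting $w$ with $k|w(C)|\leq|C|-2$ for every hole $C$, then $G$ is $q$-colorable.
\end{lemma}
\begin{proof}
A chord splits a cycle $C$ into two cycles of total length $|C|+2$, so by induction the inequality holds for all cycles. Give each directed edge $uv$ the integer cost $q(w(uv)+1)/2-1$. The costs of $uv$ and $vu$ add up to $q-2$, and a directed cycle $C$ has cost $(qw(C)+(q-2)|C|)/2\geq0$. So the minimum cost $p(v)$ of a walk ending at $v$ exists. For each edge $uv$,
\[q\,\frac{w(uv)-1}{2}<p(v)-p(u)<q\,\frac{w(uv)+1}{2}.\]
The two bounds are consecutive multiples of $q$. Hence $p$ modulo $q$ is a proper coloring.
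\end{proof}

\begin{lemma}\label{decomp}
If $G\in\HH^*_2$ is non-null, then either $G\del N[xs]$ has at least two components for some edge $xs$, or $G\del N[x]$ is bipartite for some vertex $x$.
\end{lemma}
\begin{proof}
Assume that the first outcome fails and $G$ is not bipartite. Consider a shortest odd cycle $H=h_0h_1\ldots h_{n-1}h_0$. It is a hole. A vertex of $N(H)$ with at least two neighbours on $H$ has an odd sector, whose length is at least $n-2$. So each vertex of $N(H)$ is either a {\em single} at some $h_i$, meaning that $h_i$ is its only neighbour on $H$, or a {\em twin} of some $h_i$, meaning that its neighbours on $H$ are $h_{i-1},h_{i+1}$. Moreover,

\smallskip
{\bf (a)} two singles at distinct nonadjacent vertices of $H$ are not joined by an edge, or by a path with interior outside $N[H]$.

\smallskip\noindent
Indeed, a shortest such path would give two holes of different parity, each of length at least five.

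\begin{claim}\label{dominating}
Every shortest odd cycle $H$ satisfies $N[H]=V(G)$.
\end{claim}
\begin{proof}[Subproof.]
Otherwise choose $H$ and a component $Z$ of $G\del N[H]$ with $|Z|$ minimum, and set $Y:=N(Z)$. It suffices to find an edge $e$ of $H$ with $Y\subseteq N[e]$. Then $Z$ is a component of $G\del N[e]$, and some vertex of $H$ lies in another one.

By (a), we may assume that each single in $Y$ is at $h_0$ or $h_1$. If $Y$ contains a single at $h_i$ whenever it contains a twin of $h_i$, then $e=h_0h_1$ works. So, after relabelling, $Y$ contains a twin $y$ of $h_0$ and no single at $h_0$. Let $H'$ be obtained from $H$ by replacing $h_0$ with $y$. Then $Y\subseteq N[H']$, so each component of $G[Z]\del N(y)$ is a component of $G\del N[H']$. By minimality $Z\subseteq N(y)$. So $Z$ is a single vertex $z$, and $Y$ is stable.

Assume that $y'\in Y$ is adjacent to neither $h_1$ nor $h_{n-1}$. Let $h_i$ and $h_j$ be its first and last neighbours on $h_2\ldots h_{n-2}$. Then $j-i$ is even, so $zyh_1\ldots h_iy'z$ and $zyh_{n-1}\ldots h_jy'z$ are holes of different parity and of length at least five, a contradiction. So each vertex of $Y$ is adjacent to $h_1$ or $h_{n-1}$. If $y'\in Y$ is not adjacent to $h_{n-1}$ and $y''\in Y$ is not adjacent to $h_1$, then $zy'h_1h_0h_{n-1}y''z$ is a 6-hole. So $Y\subseteq N(h_1)$ or $Y\subseteq N(h_{n-1})$, as required.
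\end{proof}

Now choose $H$ and its labelling with $|N(h_0)\cap N(h_2)|$ maximum. We show that $G\del N[h_0]$ is bipartite. Let $X$ be the set of twins of $h_0$. By \ref{dominating}, each vertex outside $N[h_0]\cup X$ has a neighbour among $h_1,\ldots,h_{n-1}$, and the indices of all these neighbours have the same parity. Call the vertex {\em odd} or {\em even} accordingly.

Assume that two such vertices $u,v$ of the same parity are adjacent. For any neighbours $h_i$ of $u$ and $h_j$ of $v$, there is an odd closed walk of length $|i-j|+3$. So $|i-j|=n-3$. Hence $i$ and $j$ are unique, and $u,v$ are singles violating (a).

As $X$ is stable, it remains to show that no $v\in X$ has an even neighbour $u$. Assume otherwise, and let $h_j$ be a neighbour of $u$. The closed walk $vuh_j\ldots h_{n-1}v$ has odd length $n-j+2$, so $j=2$. Thus $u$ is a common neighbour of $v,h_2$ that is not adjacent to $h_0$. By the choice of $H$, some common neighbour $u'$ of $h_0,h_2$ is not adjacent to $v$. Then $h_{n-1}vuh_2u'h_0h_{n-1}$ is a 6-hole, a contradiction.
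\end{proof}

Let $f$ be an integer-valued function with $f(4)=0$, $f(5)=1$, and $f(n)\geq1$ for $n\geq6$. We say that $f$ {\em fits} $G$ if
\[\sum_{i}f(|Q_i|+2)\leq f(|C|)\]
for every wheel of $G$, where $C$ is its rim and the $Q_i$ are its sectors. Given a weighting $w$, a hole $C$ is {\em bad} if $|w(C)|>f(|C|)$. The weighting is {\em good} if no hole is bad.

\begin{lemma}\label{weighting}
If $f$ fits a graph $G\in\HH^*_2$, then $G$ has a good weighting.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Since $f$ fits all induced subgraphs of $G$, the proper ones have good weightings. The weight of a rim is the sum of the weights of the shorter holes formed by its sectors and the centre of the wheel. So for any weighting, a shortest bad hole is not a rim.

\begin{claim}\label{base}
There is no vertex $x$ such that $G\del N[x]$ is bipartite.
\end{claim}
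\begin{proof}[Subproof.]
Otherwise set $S:=N(x)$, and let $(L,R)$ be a bipartition of $G\del S$. Let $w$ be $1$ on the edges directed from $L$ to $S\cup R$ or from $S$ to $R$. A cycle enters and leaves $L$ equally often, so its weight is the number of its steps from $S$ to $R$ minus the number of its steps from $R$ to $S$.

A shortest bad hole $C$ has at most two vertices in $S$. If it has at most one, then $|w(C)|\leq1$. If it has two, then they are the ends of a path $aza'$ on $C$, possibly with $z=x$. The steps $az$ and $za'$ cancel, the step into $a$ contributes $0$ or $-1$, and the step out of $a'$ contributes $0$ or $1$. So again $|w(C)|\leq1$. By parity, $w(C)=0$ if $|C|=4$. Thus $w$ is good, a contradiction.
\end{proof}

By Lemma \ref{decomp}, there is an edge $xs$ such that $G\del K$ has at least two components, where $K:=N[xs]$. The definitions and the next three claims apply to any such edge.

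The graph $G[K]$ is bipartite with parts $N(s)$ and $N(x)$. A weighting of an induced subgraph containing $K$ is {\em normal} if it is $1$ on all edges directed from $N(s)$ to $N(x)$. Every good weighting $w$ can be made normal without changing the weight of any cycle. To do so, add $2(p(v)-p(u))$ to each $w(uv)$, with the integers $p(v)$ chosen to correct the spanning tree of $G[K]$ formed by the edges at $x$ and $s$. Each other edge of $G[K]$ is then correct, as it forms a 4-hole with three tree edges. The same applies to $-w$.

A {\em pair} is an ordered pair $(a,t)$ with $a\in N(x)-\{s\}$ and $t\in N(s)-\{x\}$ such that $a,t$ have a common neighbour $z$. We call $z$ an {\em apex} of the pair. Then $z\notin K$, and $xaztsx$ is a 5-hole. In a good weighting this hole has weight $\pm1$, and the weight does not depend on $z$, since 4-holes have weight zero. We call it the {\em sign} of the pair.

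\begin{claim}\label{glue}
Let $w$ be a normal weighting of $G$ that is good on $G[K\cup Z]$ for each component $Z$ of $G\del K$. Assume that each pair has the same sign in all of these subgraphs that contain an apex of it. Then $w$ is good.
\end{claim}
\begin{proof}[Subproof.]
Choose a shortest bad hole $C$, containing as many of $x,s$ as possible. It is not a rim. Assume that $x\notin V(C)$ has two neighbours on $C$. They are the ends of a sector $aza'$. The 4-hole $xaza'x$ has at most one vertex outside $K$, so its weight is zero. Replacing $z$ with $x$ gives a bad hole of the same length, contrary to the choice of $C$ as $z\neq s$. So each of $x,s$ either lies on $C$ or has at most one neighbour on $C$.

Since $C$ meets two components of $G\del K$, the set $V(C)\cap K$ is non-empty and does not induce a path. It follows that $x,s\notin V(C)$, and that $V(C)\cap K$ consists of two nonadjacent vertices $a\in N(x)$ and $t\in N(s)$. Each $(a,t)$-path on $C$ forms a hole of length at least five with $axst$, and so has even length. Hence $C$ is a 4-hole $aztz'a$. Its weight is the difference of two signs of $(a,t)$, which is zero, a contradiction.
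\end{proof}

Two pairs are {\em linked} in a component $Z$ of $G\del K$ if they are the ends of a sequence of pairs, each with an apex in $Z$, in which consecutive pairs share a vertex.

\begin{claim}\label{signs}
Pairs linked in $Z$ have the same sign in every good weighting of an induced subgraph that contains $K$ and all apexes in $Z$.
\end{claim}
\begin{proof}[Subproof.]
By symmetry it suffices to consider distinct pairs $(a,t),(a',t)$ with apexes $z,z'\in Z$. Since $xaztz'a'x$ is not a 6-hole, one of $z,z'$, say $z$, is adjacent to both $a$ and $a'$. The two signs then differ by the weight of the 4-hole $xaza'x$, which is zero.
\end{proof}

\begin{claim}\label{cross}
Let $z,z'$ be apexes of pairs $(a,t),(a',t')$, respectively. If $(a,t)$ has apexes in two components of $G\del K$, then $at',a't$ are not both edges, and $zz'\notin E(G)$.
\end{claim}
\begin{proof}[Subproof.]
If $at',a't$ are edges, then $azta'z't'a$ is a 6-cycle whose only possible chord is $zz'$. So $z'$ is adjacent to $z$, and likewise to every apex of $(a,t)$, which is not possible. If $zz'\in E(G)$, then the 6-cycles $xazz't'sx$ and $xa'z'ztsx$ force both edges $at'$ and $a't$.
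\end{proof}

Assume that each component of $G\del K$ is a single vertex $z$. The pairs with apex $z$ are linked in $\{z\}$. So by \ref{signs}, $G[K\cup\{z\}]$ has a normal good weighting in which all signs are $1$. By \ref{glue}, these combine to a good weighting of $G$, a contradiction.

We may therefore choose the edge $xs$, with $G\del K$ disconnected, and a component $Z$ of $G\del K$ with $|Z|\geq2$, so that $|Z|$ is minimum. A pair is {\em shared} if it has an apex in $Z$ and an apex outside $Z$. A {\em $Z$-path} is an induced path from $N(x)-\{s\}$ to $N(s)-\{x\}$ with non-empty interior contained in $Z$. It forms a hole of length at least five with $x,s$, so its length is even.

\begin{claim}\label{short}
Let $(a,t)$ be shared, and let $P$ be a $Z$-path with ends $a',t$. If $a'=a$, or if $a$ has no neighbour in $P^*$, then $|P|=2$ and $(a',t)$ is shared. The same holds with the roles of $x$ and $s$ exchanged.
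\end{claim}
\begin{proof}[Subproof.]
Let $z\notin Z$ be an apex of $(a,t)$. If $za'\notin E(G)$, then $P$ and $tzaxa'$ form an even hole of length at least six. So $za'\in E(G)$. Then $P$ and $z$ form an even hole, so $|P|=2$.
\end{proof}

\begin{claim}\label{linked}
Any two shared pairs are linked in $Z$.
\end{claim}
\begin{proof}[Subproof.]
Assume not. By \ref{cross}, there are shared pairs $(a,t),(a',t')$ that are not linked, together with a $Z$-path $P=a'p_1\ldots p_nt$. Choose them with $n$ minimum. Then $a\neq a'$ and $t\neq t'$, and $n$ is odd. Since the pairs are not linked, no vertex of $Z$ is adjacent to both $a',t$, or to both $a,t'$. So $n\geq3$.

By \ref{short}, $a$ has a neighbour in $P^*$. Applying \ref{short} to the $Z$-path from $a$ to $t$ through its last such neighbour gives $ap_n\in E(G)$. Symmetrically $t'p_1\in E(G)$, and so $ap_1\notin E(G)$. Let $p_i$ be the first neighbour of $a$ on $P$. The hole $xa'p_1\ldots p_iax$ has length $i+3\geq5$, so $i$ is even and $i<n$. Moreover $at'\in E(G)$, for otherwise a $Z$-path from $a$ to $t'$ with interior in $\{p_1,\ldots,p_i\}$ contradicts the choice of $n$.

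As $n-i$ is odd, two consecutive neighbours of $a$ on $P$ are the ends of a subpath $Q$ of odd length, and $|Q|\geq3$. Let $p_j$ be the first end of $Q$; so $j<n$. Let $Z'$ be the component of $G[Z]\del N(a)$ containing $Q^*$.

We claim that no $t''\in N(s)-N(a)$ has a neighbour in $Z'$. Otherwise there is a $Z$-path $P'$ from $a$ to $t''$ that starts with $ap_j$ and has its interior in $Z'\cup\{p_j\}$. For $t''=t$ this contradicts \ref{short}, as $p_jt\notin E(G)$. So $t$ has no neighbour in $Z'\cup\{p_j\}$. Then \ref{short} shows that $p_jt''\in E(G)$ and that $(a,t'')$ is shared. This pair is linked with $(a,t)$, and hence not with $(a',t')$. Since $at'\in E(G)$, we have $a't''\notin E(G)$ by \ref{cross}. Now a $Z$-path from $a'$ to $t''$ with interior in $\{p_1,\ldots,p_j\}$ contradicts the choice of $n$. This proves the claim.

Thus $Z'$ is a component of $G\del N[xa]$, and $t$ lies in another component. Since $2\leq|Z'|<|Z|$, this contradicts the choice of $Z$.
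\end{proof}

If there is a shared pair, let $u\in Z$ be a neighbour of one of its apexes in $Z$; by \ref{cross}, $u$ is not an apex. Otherwise let $u$ be any vertex of $Z$. Take normal good weightings $w_1$ of $G[K\cup Z]$ and $w_2$ of $G\del u$. By \ref{signs} and \ref{linked}, all shared pairs have one sign in $w_1$ and one sign in $w_2$. After negating and normalizing $w_1$ if necessary, these signs agree. By \ref{glue}, the weighting equal to $w_1$ on $G[K\cup Z]$ and to $w_2$ on $G\del Z$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}.]
First set $f(n):=\lfloor(n-3)/2\rfloor$. For a wheel with rim $C$ and sectors $Q_1,\ldots,Q_m$,
\[\sum_if(|Q_i|+2)\leq\frac{|C|-m}{2}\leq\frac{|C|-3}{2}.\]
So $f$ fits $G$. Since $2f(n)\leq n-2$, Lemmas \ref{weighting} and \ref{minty} show that $G$ is 4-colorable.

Now assume that $G$ has no induced double pentagon. Set $f(4):=0$, and $f(n):=\max\{1,\lfloor(n-4)/3\rfloor\}$ for $n\geq5$. A sector $Q$ satisfies $3f(|Q|+2)=|Q|$ when $|Q|=3$, and $3f(|Q|+2)\leq|Q|-2$ otherwise. Two consecutive sectors of length three would induce a double pentagon with the centre of the wheel. So every wheel has at least two sectors whose length is not three, and $3\sum_if(|Q_i|+2)\leq|C|-4$. Hence $f$ fits $G$. Since $3f(n)\leq n-2$, the same two lemmas show that $G$ is 3-colorable.
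\end{proof}

\end{document}
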